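\documentclass[reqno,11pt]{article}
\usepackage{amssymb,amsthm,amsmath,amsfonts}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bM}{{\bf M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{A Short Proof of the Structural Stability of Smooth Transonic Spiral Flows with Nonzero Vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weng, Xin and Yuan proved that smooth transonic spiral flows between two coaxial cylinders persist under boundary perturbations which are independent of the axial variable and may create vorticity. We give a short self-contained proof of their theorem. When the radial mass flux, the angular momentum, the Bernoulli function and the entropy are taken as unknowns, the background flow becomes a constant and the Euler system has no zeroth order term. The system then has an explicit Friedrichs symmetrizer, which is coercive because the background density and Mach number are monotone. One energy inequality and one contraction give the result. The argument also removes the upper bound on the exit Mach number and reduces the excluded interval of oblique exit conditions to its midpoint.
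\end{abstract}

\begin{center}
\begin{minipage}{4.8in}
Mathematics Subject Classifications 2020: 76H05, 35M32, 35Q31.\\
Key words: transonic spiral flows, vorticity, symmetric positive systems, oblique boundary conditions, sonic curve.
\end{minipage}
\end{center}

\section{Introduction and main results}

We consider steady flows of a polytropic gas between two coaxial cylinders which have no axial velocity and do not depend on the axial variable. In polar coordinates the flow region is $\Omega=(r_0,r_1)\times\T$, where $0<r_0<r_1$ and $\T=\R/2\pi\mathbb{Z}$. The velocity $U_1{\bf e}_r+U_2{\bf e}_\theta$, the density $\rho$ and the pressure $p=A\rho^\gamma$, $\gamma>1$, obey the Euler system
\begin{equation}\label{euler}
\begin{cases}
\p_r(r\rho U_1)+\p_\theta(\rho U_2)=0,\\
DU_1+\frac1\rho\p_rp-\frac1rU_2^2=0,\\
DU_2+\frac1{r\rho}\p_\theta p+\frac1rU_1U_2=0,\\
DA=0,
\end{cases}
\qquad D=U_1\p_r+\frac{U_2}{r}\p_\theta .
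\end{equation}
With $\bU=(U_1,U_2)$, the sound speed, the Mach numbers and the Bernoulli function are given by
\[
c^2=\gamma A\rho^{\gamma-1},\qquad \bM=(M_1,M_2)=\frac{\bU}{c},\qquad B=\frac12|\bU|^2+\frac{c^2}{\gamma-1}.
\]
The last relation determines $\rho$ as a function of $(U_1,U_2,B,A)$.

By a \emph{background flow} we mean a smooth solution $(U_{b1}(r),U_{b2}(r),B_0,A_0)$ of \eqref{euler} on $[r_0,r_1]$, with constants $B_0,A_0>0$ and density $\rho_b>0$, such that
\begin{equation}\label{background}
\begin{gathered}
r\rho_bU_{b1}\equiv\kappa_1<0,\qquad rU_{b2}\equiv\kappa_2\neq0,\qquad M_{b1}^2<1\quad\text{on }[r_0,r_1],\\
|\bM_b(r_0)|>1>|\bM_b(r_1)|.
\end{gathered}
\end{equation}
These are the transonic spiral flows of Courant and Friedrichs \cite[Section 104]{CF}; see also \cite{WXYa}. Every background flow of \cite[Proposition 1.1]{WXY} with nonzero radial velocity has these properties. By Lemma \ref{monotone} below, there is exactly one radius $r_c$ with $|\bM_b(r_c)|=1$.

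The boundary conditions are those of \cite{WXY}:
\begin{equation}\label{bc}
\begin{cases}
U_1-l_0U_2=U_{b1}-l_0U_{b2}+\eps g_0(\theta)&\text{on }r=r_0,\\
U_2=U_{b2}+\eps g_1(\theta)&\text{on }r=r_1,\\
B=B_0+\eps B_1(\theta),\quad A=A_0+\eps A_1(\theta)&\text{on }r=r_1,
\end{cases}
\end{equation}
where $l_0$ is a real constant.

\medskip
{\bf Notation.} We write $\|\cdot\|_j$ for the norm of $H^j(\Omega)$ in the variables $(r,\theta)$, $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\Omega,dr\,d\theta)$, and $|\cdot|_j$ for the norm of $H^j(\T)$. We also put
\[
[w]_j=|w(r_0,\cdot)|_j+|w(r_1,\cdot)|_j,\qquad \tn{w}_j=\|w\|_j+[w]_j .
\]
We use the embedding $H^3(\Omega)\subset C^1(\overline\Omega)$ and the product estimate
\begin{equation}\label{product}
\|\p^\alpha\varphi\,\p^\beta\psi\|_0\le C\|\varphi\|_2\|\psi\|_2,\qquad|\alpha|+|\beta|\le2 .
\end{equation}
We also use that $H^3(\Omega)$ and $H^3(\T)$ are algebras, and that $\|\Phi(r,w)\|_3\le C\|w\|_3$ for small $\|w\|_3$ if $\Phi$ is smooth and $\Phi(r,0)=0$, with the same estimate on $\T$.

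\begin{theorem}\label{main}
Let $\gamma>1$, let a background flow be given, and suppose that
\begin{equation}\label{lstar}
l_0\neq l_*:=\frac{M_{b1}(r_0)M_{b2}(r_0)}{1-M_{b1}^2(r_0)} .
\end{equation}
Let $g_0,g_1\in H^3(\T)$ and $B_1,A_1\in H^4(\T)$. There are positive constants $\eps_0,\eta_0,C$, depending only on the background flow, $l_0$ and the norms of these data, such that for $0<\eps<\eps_0$ the problem \eqref{euler}, \eqref{bc} has a solution $(U_1,U_2,B,A)\in(H^3(\Omega))^2\times(H^4(\Omega))^2$ with
\begin{equation}\label{estimate}
\|U_1-U_{b1}\|_3+\|U_2-U_{b2}\|_3+\|B-B_0\|_4+\|A-A_0\|_4\le C\eps .
\end{equation}
It is the only solution within distance $\eta_0$ of the background flow in $C^1(\overline\Omega)$, and in particular the only one satisfying \eqref{estimate}.

The sonic points form a closed curve $r=s(\theta)$ with
\begin{equation}\label{sonic}
\|s-r_c\|_{C^1(\T)}\le C\eps .
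\end{equation}
The flow is supersonic for $r<s(\theta)$ and subsonic for $r>s(\theta)$, and the velocity is nowhere orthogonal to the sonic curve.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains the main theorem of Weng, Xin and Yuan \cite[Theorem 1.2]{WXY}. That theorem has the same conclusions \eqref{estimate} and \eqref{sonic}, and it assumes in addition that $\gamma<3$, $g_1\in C^{3,\alpha}$, $B_1,A_1\in C^{4,\alpha}$, and
\[
(3-\gamma)|\bM_b(r_0)|^2<4,\qquad |l_0-l_*|\ge\frac{\sqrt{|\bM_b(r_0)|^2-1}}{1-M_{b1}^2(r_0)} .
\]
As in the proof in \cite{WXY}, the constant $C$ depends on $l_0$. This cannot be avoided: if $g_1\equiv1$ and the other data vanish, the solution is radial, and $U_1-U_{b1}=\eps l_0r_1/r_0$ on $r=r_0$. The result of \cite{WXY} on axisymmetric perturbations concerns a different, elliptic, problem and is not treated here.
\end{remark}

\begin{remark}
The proof also applies to outward, decelerating flows with $B$ and $A$ prescribed on the inner circle. This case was left open in \cite[Remark 1.8]{WXY}. See Remark \ref{outward}.
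\end{remark}

Smooth transonic flows need not be stable, as Morawetz \cite{Mor} showed for flows past a profile; see Bers \cite{Bers} for the classical theory. Positive results were obtained by Kuz'min \cite{Kuz} through energy methods, and by Wang and Xin \cite{WX} for de Laval nozzles. The rotational spiral flows of \cite{WXY} were constructed from the deformation-curl decomposition of \cite{WengXin}. That proof removes the vorticity by a Poisson problem and solves a second order equation of mixed type for a potential. The splitting loses a derivative, which is recovered by a stream function, Schauder estimates near the entrance and two nested iterations. Isothermal and helically symmetric variants were studied in \cite{Zhang} and \cite{KW}.

The work closest to ours in method is the recent paper of Weng and Yang \cite{WY}, which allows three-dimensional perturbations. They avoid the loss of derivatives by treating the whole Euler system as a symmetric positive system in the sense of Friedrichs \cite{Fri}. They compute the linearization in velocity, pressure and entropy, and obtain coercivity from a radial weight, which solves a differential equation chosen to cancel a mixed term. Their result on oblique exit conditions \cite[Corollary 1.5]{WY} assumes $H^4$ data and, in our notation,
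\[
(1-M_{b1}^2)(M_{b1}l_0+M_{b2})^2<|\bM_b|^2\quad\text{at }r=r_0 .
\]
This confines $l_0$ to a bounded interval, so it does not contain \cite[Theorem 1.2]{WXY}.

The simplification in the present paper comes from the unknowns $m=r\rho U_1$ and $v=rU_2$, which are constant for the background flow. There are then no zeroth order terms to compute and no weight to solve for. If $B$ and $A$ are unperturbed, a solution $(z_1,z_2)$ of the linearized equations for $(m,v)$ satisfies
\[
\frac{d}{dr}\int_\T\Big(\frac{z_1^2}{\rho_b^2}+2\lambda z_1z_2+(|\bM_b|^2-1)z_2^2\Big)d\theta
=\int_\T\Big((\rho_b^{-2})'z_1^2+(|\bM_b|^2)'z_2^2\Big)d\theta
\]
for every constant $\lambda$. The right side is negative definite on both sides of the sonic circle and on it. The free constant $\lambda$ gives the exit term the correct sign whenever $l_0\ne l_*$, and a triangular change of variables brings in $B$ and $A$.

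The remaining ideas are known. Estimating the full system at once with the squares of the transported quantities in the energy, differentiating tangentially, recovering radial derivatives from the equation and contracting in $L^2$ is the scheme of \cite{WY}, which rests on \cite{Fri}. The Fourier--Galerkin approximation is the one used in \cite{WXY}, following \cite{Kuz}. The extra derivative of $B$ and $A$ comes, as in \cite{WXY}, from their being functions of the stream function, although we express this by a transport equation. No result of these papers is used in the proof.

Section \ref{sec2} rewrites the problem and constructs the symmetrizer. Section \ref{sec3} solves the linear problem and proves Theorem \ref{main}.

\section{The background flow and a symmetrizer}\label{sec2}

\begin{lemma}\label{monotone}
On $[r_0,r_1]$ one has $\rho_b'>0$ and $(|\bM_b|^2)'<0$.
\end{lemma}

\begin{proof}
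Differentiating $B_0=\frac1{2r^2}(\kappa_1^2\rho_b^{-2}+\kappa_2^2)+\frac{c_b^2}{\gamma-1}$ gives
\[
(c_b^2-U_{b1}^2)\frac{\rho_b'}{\rho_b}=\frac{|\bU_b|^2}{r}>0 .
\]
Hence $\rho_b'>0$ and $c_b'>0$. Finally, $|\bM_b|^2=2B_0/c_b^2-2/(\gamma-1)$.
\end{proof}

\subsection{Reformulation of the problem}

Set $m=r\rho U_1$, $v=rU_2$ and
\[
w=(m-\kappa_1,\ v-\kappa_2,\ B-B_0,\ A-A_0)^t .
\]
We split vectors of $\R^4$ as $(z,y)$ with $z,y\in\R^2$. For fixed $r,B,A$ we have $d\rho=-\rho c^{-2}\,\bU\cdot d\bU$, so that
\[
dm=r\rho\big((1-M_1^2)\,dU_1-M_1M_2\,dU_2\big),\qquad dv=r\,dU_2 .
\]
Since $M_{b1}^2<1$, the inverse function theorem shows that $(r,w)$ are coordinates near the background states. Thus $\bU$, $\rho$ and $\bM$ are smooth functions of $(r,w)\in[r_0,r_1]\times\{|w|\le\delta_*\}$ for some $\delta_*>0$. They take their background values at $w=0$, and we may assume $0<M_1^2<1$ throughout. With $k=1/(r(1-M_1^2))$, the relations above give, for fixed $r,B,A$,
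\begin{equation}\label{differentials}
dU_1=k\Big(\frac{dm}{\rho}+M_1M_2\,dv\Big),\qquad
d(\rho U_2)=k\big(-M_1M_2\,dm+\rho(1-|\bM|^2)\,dv\big).
\end{equation}

Let $R_1,R_2$ be the left sides of the two momentum equations in \eqref{euler}, and let $\Theta=\rho^{\gamma-1}/(\gamma-1)$. From $dp/\rho=dB-\bU\cdot d\bU-\Theta\,dA$ we get
\[
U_1R_1+U_2R_2=DB-\Theta DA,\qquad rR_2=U_1(\p_rv-\p_\theta U_1)+\p_\theta B-\Theta\p_\theta A .
\]
As $U_1\neq0$, the system \eqref{euler} is equivalent, for $C^1$ functions with $|w|\le\delta_*$, to
\begin{equation}\label{euler2}
\begin{cases}
\p_rm+\p_\theta(\rho U_2)=0,\\
\p_rv-\p_\theta U_1+U_1^{-1}(\p_\theta B-\Theta\p_\theta A)=0,\\
(\p_r+\tau\p_\theta)B=(\p_r+\tau\p_\theta)A=0,
\end{cases}
\qquad \tau=\frac{U_2}{rU_1}.
\end{equation}
By \eqref{differentials}, this reads
\begin{equation}\label{system}
\p_rw+\cA(r,w)\p_\theta w=0,
\end{equation}
where
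\[
\cA=\begin{pmatrix}K&Z\\0&\tau I\end{pmatrix},\qquad
K=-k\begin{pmatrix}M_1M_2&\rho(|\bM|^2-1)\\ \rho^{-1}&M_1M_2\end{pmatrix},
\]
and $Z(r,w)$ is a smooth $2\times2$ matrix whose entries will not be needed. Since $\tau+kM_1M_2=kM_2/M_1$,
\begin{equation}\label{det}
\det(K-\tau I)=k^2\Big(\frac{M_2^2}{M_1^2}+1-|\bM|^2\Big)=k^2|\bM|^2\,\frac{1-M_1^2}{M_1^2}>0 .
\end{equation}

At $r=r_0$, write
\[
(U_1-l_0U_2)-(U_{b1}-l_0U_{b2})=\ell(w)+n(w),
\]
where $\ell$ is linear and $n$ is smooth with $n(0)=0$ and $\nabla n(0)=0$. By \eqref{differentials} and \eqref{lstar},
\begin{equation}\label{ell}
\ell(z,0)=\frac{k_b}{\rho_b}(z_1-\mu z_2),\qquad \mu=\rho_b(1-M_{b1}^2)(l_0-l_*)\neq0,
\end{equation}
with the background quantities evaluated at $r_0$. The conditions \eqref{bc} become
\begin{equation}\label{bc2}
\cB w=\eps h-\cN(w),
\end{equation}
where
\begin{gather*}
\cB w=\big(\ell(w(r_0,\cdot)),\,w_2(r_1,\cdot),\,w_3(r_1,\cdot),\,w_4(r_1,\cdot)\big),\\
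h=(g_0,r_1g_1,B_1,A_1),\qquad \cN(w)=\big(n(w(r_0,\cdot)),0,0,0\big).
\end{gather*}

\subsection{The symmetrizer}

We need an elementary fact, usually attributed to Finsler \cite{Fin}, which follows by completing the square.
\begin{itemize}
\item[(F)] If a quadratic form $q$ on a finite-dimensional space is positive definite on the kernel of a linear map $P$, then $q(\xi)+\Lambda|P\xi|^2$ is positive definite for all large $\Lambda$. This holds uniformly when $q$ depends continuously on $r\in[r_0,r_1]$.
\end{itemize}

\begin{proposition}\label{symmetrizer}
There is a smooth symmetric $4\times4$ matrix $Q(r,w)$ such that $S=Q\cA$ is symmetric, $Q_b(r)=Q(r,0)$ is invertible, and, for some $\sigma,C>0$ and all $\xi\in\R^4$,
\begin{align}
-\xi\cdot Q_b'(r)\xi&\ge\sigma|\xi|^2\qquad(r_0\le r\le r_1),\label{Q1}\\
-\xi\cdot Q_b(r_0)\xi&\ge\sigma|\xi|^2-C\,\ell(\xi)^2,\label{Q2}\\
\xi\cdot Q_b(r_1)\xi&\ge\sigma|\xi|^2-C(\xi_2^2+\xi_3^2+\xi_4^2).\label{Q3}
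\end{align}
\end{proposition}

\begin{proof}
For constants $\lambda\in\R$ and $\Lambda>0$, put
\begin{equation}\label{Q}
\begin{gathered}
E=\begin{pmatrix}\rho^{-2}&\lambda\\ \lambda&|\bM|^2-1\end{pmatrix},\qquad G=(K-\tau I)^{-1}Z,\\
J=\begin{pmatrix}I&G\\0&I\end{pmatrix},\qquad
Q=J^t\begin{pmatrix}E&0\\0&-\Lambda rI\end{pmatrix}J .
\end{gathered}
\end{equation}
The matrix $G$ is smooth by \eqref{det}, and $KG=Z+\tau G$ means that $J\cA=\operatorname{diag}(K,\tau I)J$. Both off-diagonal entries of $EK$ equal $-k\big(\rho^{-1}(|\bM|^2-1)+\lambda M_1M_2\big)$. Hence $Q\cA=J^t\operatorname{diag}(EK,-\Lambda r\tau I)J$ is symmetric.

A subscript $b$ denotes the value at $w=0$. Since $\mu\ne0$, we can fix $\lambda$, large and of sign opposite to $\mu$, so that $\det E_b<0$ on $[r_0,r_1]$ and
\begin{equation}\label{lambda}
\frac{\mu^2}{\rho_b^2(r_0)}+2\lambda\mu+|\bM_b(r_0)|^2-1<0 .
\end{equation}
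Then $Q_b$ is invertible. For $\xi=(z,y)$,
\[
\xi\cdot Q_b(r)\xi=q_r(\xi)-\Lambda r|y|^2,\qquad q_r(\xi)=(z+G_by)\cdot E_b(z+G_by).
\]
The form $q_r$ does not depend on $\Lambda$, and it equals $z\cdot E_b(r)z$ when $y=0$. Therefore:
\begin{itemize}
\item[(a)] $-\p_rq_r$ is positive definite on $\{y=0\}$, because $E_b'=\operatorname{diag}\big((\rho_b^{-2})',(|\bM_b|^2)'\big)$ is negative definite by Lemma \ref{monotone};
\item[(b)] $-q_{r_0}$ is positive definite on $\{y=0\}\cap\ker\ell$, by \eqref{lambda}, because this is the line through $(\mu,1,0,0)$ by \eqref{ell};
\item[(c)] $q_{r_1}(\xi)=\rho_b^{-2}(r_1)\xi_1^2$ on the line $\xi_2=\xi_3=\xi_4=0$.
\end{itemize}
Apply (F) with $P\xi=y$, on $\R^4$ in case (a) and on $\ker\ell$ in case (b). For large $\Lambda$ we obtain \eqref{Q1} and the positive definiteness of $-Q_b(r_0)$ on $\ker\ell$. Fix such a $\Lambda$. Then (F) with $P=\ell$ gives \eqref{Q2}, and (c) and (F) with $P\xi=(\xi_2,\xi_3,\xi_4)$ give \eqref{Q3}.
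\end{proof}

\section{Smooth transonic flows with nonzero vorticity}\label{sec3}

\subsection{The linearized problem}

For a given small function $\bar w$, define
\[
L_{\bar w}w=Q(r,\bar w)\p_rw+S(r,\bar w)\p_\theta w=Q(r,\bar w)\big(\p_rw+\cA(r,\bar w)\p_\theta w\big).
\]
In this subsection the constants depend only on the background flow and $l_0$.

\begin{lemma}\label{energy}
There is $\delta_1\in(0,\delta_*]$ such that, if $\|\bar w\|_{C^1(\overline\Omega)}\le\delta_1$, then $Q(r,\bar w)$ is invertible and
\begin{equation}\label{basic}
\tn{w}_0^2\le C\big(|\langle L_{\bar w}w,w\rangle|+|\cB w|_0^2\big)\qquad\text{for all }w\in H^1(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Write $Q,S$ for $Q(r,\bar w),S(r,\bar w)$, regarded as functions of $(r,\theta)$. By symmetry,
\[
2\langle L_{\bar w}w,w\rangle=\int_\T w\cdot Qw\,d\theta\,\Big|_{r=r_0}^{r=r_1}-\big\langle(\p_rQ+\p_\theta S)w,w\big\rangle .
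\]
Here $Q=Q_b+O(\delta_1)$ and $\p_rQ+\p_\theta S=Q_b'+O(\delta_1)$ uniformly. For small $\delta_1$ the matrix $Q$ is therefore invertible, and by \eqref{Q1}--\eqref{Q3} the right side is at least
\[
\frac\sigma2\big(\|w\|_0^2+|w(r_0,\cdot)|_0^2+|w(r_1,\cdot)|_0^2\big)-C|\cB w|_0^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{linear}
There are $\delta_2,C_1>0$ such that, if $\|\bar w\|_3\le\delta_2$ and $f\in H^3(\T;\R^4)$, the problem
\begin{equation}\label{linprob}
\p_rw+\cA(r,\bar w)\p_\theta w=0\quad\text{in }\Omega,\qquad\cB w=f
\end{equation}
has a unique solution $w\in H^3(\Omega)$, and $\tn{w}_3\le C_1|f|_3$.
\end{lemma}

\begin{proof}
Take $\delta_2$ so small that Lemma \ref{energy} applies. Then the equation is equivalent to $Lw=0$, where $L=L_{\bar w}$, and uniqueness follows from \eqref{basic}. Write
\[
Q(r,\bar w)=Q_b+\tilde Q,\qquad S(r,\bar w)=S(r,0)+\tilde S,\qquad\|\tilde Q\|_3+\|\tilde S\|_3\le C\delta_2 .
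\]
Let $P_N$ be the orthogonal projection of $L^2(\T;\R^4)$ onto the space $V_N$ of trigonometric polynomials of degree at most $N$. It commutes with $\p_r$, $\p_\theta$ and matrices depending only on $r$, and it has norm one on every $H^j$. We look for $w=w^N:[r_0,r_1]\to V_N$ with
\begin{equation}\label{galerkin}
P_NLw=0,\qquad\cB w=P_Nf .
\end{equation}

For small $\delta_2$, independent of $N$, the operator $Q_b+P_N\tilde Q$ is invertible on $V_N$ for each $r$. So $P_NLw=0$ is a regular linear system of ordinary differential equations in $V_N$, with coefficients in $H^3(r_0,r_1)$. Its solutions belong to $H^4(r_0,r_1;V_N)$ and form a space of dimension $\dim V_N$. They satisfy $\langle Lw,w\rangle=0$, so \eqref{basic} shows that $\cB$ maps this space injectively into $V_N$, and hence onto $V_N$. Thus \eqref{galerkin} has a solution.

We estimate it uniformly in $N$. For $0\le j\le3$, the function $\p_\theta^jw$ takes values in $V_N$, so $\langle\p_\theta^jLw,\p_\theta^jw\rangle=0$. Moreover,
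\[
\p_\theta^jLw-L\p_\theta^jw=\sum_{i=1}^j\binom ji\big(\p_\theta^i\tilde Q\,\p_\theta^{j-i}\p_rw+\p_\theta^i\tilde S\,\p_\theta^{j-i}\p_\theta w\big).
\]
By \eqref{product} with $\varphi=\p_\theta\tilde Q$ or $\p_\theta\tilde S$ and $\psi=\nabla w$, the $L^2$ norm of this sum is at most $C\delta_2\|w\|_3$. Applying \eqref{basic} to each $\p_\theta^jw$, we find
\begin{equation}\label{tangential}
\sum_{j=0}^3\|\p_\theta^jw\|_0^2+[w]_3^2\le C\big(\delta_2\|w\|_3^2+|f|_3^2\big).
\end{equation}
Next, the equation in \eqref{galerkin} can be written as
\[
\p_rw+\cA(r,0)\p_\theta w=F:=-Q_b^{-1}P_N\big(\tilde Q\p_rw+\tilde S\p_\theta w\big),\qquad\|F\|_2\le C\delta_2\|w\|_3 .
\]
Applying $\p_r^i\p_\theta^j$ with $i+j\le2$, successively for $i=0,1,2$, gives
\[
\|w\|_3\le C\Big(\sum_{j=0}^3\|\p_\theta^jw\|_0+\|F\|_2\Big).
\]
Together with \eqref{tangential}, this yields $\tn{w^N}_3\le C_1|f|_3$ if $\delta_2$ is small.

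A subsequence of $w^N$ converges weakly in $H^3(\Omega)$ and strongly in $H^2(\Omega)$, and its traces converge weakly in $H^3(\T)$. The limit solves \eqref{linprob} and satisfies the same bound.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

{\bf Step 1. Differences and uniqueness.} Suppose that $w^i,\bar w^i$, $i=1,2$, have $C^1(\overline\Omega)$ norms at most $\eta\le\delta_1$ and satisfy
\begin{equation}\label{iteration}
\p_rw^i+\cA(r,\bar w^i)\p_\theta w^i=0,\qquad\cB w^i=\eps h-\cN(\bar w^i).
\end{equation}
Put $u=w^1-w^2$ and $\bar u=\bar w^1-\bar w^2$. Then
\[
L_{\bar w^1}u=Q(r,\bar w^1)\big(\cA(r,\bar w^2)-\cA(r,\bar w^1)\big)\p_\theta w^2,\qquad\cB u=\cN(\bar w^2)-\cN(\bar w^1).
\]
Since $|\p_\theta w^2|\le\eta$ and $\nabla n(0)=0$, we have $\|L_{\bar w^1}u\|_0+|\cB u|_0\le C\eta\tn{\bar u}_0$. By \eqref{basic} and Young's inequality, $\tn{u}_0\le C\eta\tn{\bar u}_0$. We fix $\eta$ so small that
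\begin{equation}\label{contraction}
\tn{w^1-w^2}_0\le\tfrac12\tn{\bar w^1-\bar w^2}_0 .
\end{equation}
Taking $\bar w^i=w^i$ shows that \eqref{system}, \eqref{bc2} has at most one solution with $\|w\|_{C^1}\le\eta$. In the original variables, this is uniqueness within a $C^1$ distance $\eta_0$ of the background flow, for some $\eta_0>0$ independent of $\eps$.

\medskip
{\bf Step 2. Existence.} Let $\delta=2C_1\eps|h|_3$ and
\[
\mathcal X=\{w\in H^3(\Omega):\ \tn{w}_3\le\delta\}.
\]
By weak compactness, $\mathcal X$ is complete for the metric given by $\tn{\cdot}_0$. Take $\eps$ so small that $\delta\le\delta_2$ and $\|w\|_{C^1}\le\eta$ on $\mathcal X$. For $\bar w\in\mathcal X$, let $\mathcal T\bar w$ be the solution of \eqref{linprob} with $f=\eps h-\cN(\bar w)$. Since $n$ vanishes to second order at $0$, we have $|\cN(\bar w)|_3\le C\delta^2$. Lemma \ref{linear} gives
\[
\tn{\mathcal T\bar w}_3\le\tfrac12\delta+C\delta^2\le\delta
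\]
for small $\eps$. By \eqref{contraction}, $\mathcal T$ is a contraction of $\mathcal X$. Its fixed point $w$ solves \eqref{system}, \eqref{bc2}, hence \eqref{euler}, \eqref{bc}, and
\begin{equation}\label{H3}
\tn{w}_3\le C\eps,\qquad\|U_1-U_{b1}\|_3+\|U_2-U_{b2}\|_3\le C\eps .
\end{equation}

\medskip
{\bf Step 3. The fourth derivatives of $B$ and $A$.} Let $y=(B-B_0,A-A_0)$. Since $\rho U_2=\tau m$, the equations \eqref{euler2} give
\[
\p_rm+\p_\theta(\tau m)=0,\qquad\p_r(\p_\theta y)+\p_\theta(\tau\p_\theta y)=0 .
\]
As $m$ stays away from zero, the quotient $\beta=\p_\theta y/m\in H^2(\Omega)$ satisfies
\[
\p_r\beta+\tau\p_\theta\beta=0,\qquad\beta(r_1,\cdot)=\frac{\eps\,(B_1',A_1')}{m(r_1,\cdot)} .
\]
The trace bound in \eqref{H3} and the assumption $B_1,A_1\in H^4(\T)$ imply $|\beta(r_1,\cdot)|_3\le C\eps$.

Let $(\tilde z,\tilde y)$ be the solution given by Lemma \ref{linear} for $\bar w=w$ and $f=(0,0,\beta(r_1,\cdot))$. Then $\|\tilde y\|_3\le C\eps$. The last two rows of \eqref{linprob} show that $e=\tilde y-\beta\in H^2(\Omega)$ solves $\p_re+\tau\p_\theta e=0$ with $e(r_1,\cdot)=0$. Hence
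\[
\p_r(m|e|^2)+\p_\theta(\tau m|e|^2)=0,
\]
so $\int_\T m|e|^2d\theta=0$ for every $r$, and $e=0$. Consequently $\p_\theta y=m\tilde y$ and $\p_ry=-\tau m\tilde y$ have $H^3(\Omega)$ norms at most $C\eps$. With \eqref{H3}, this proves \eqref{estimate}.

\medskip
{\bf Step 4. The sonic curve.} By \eqref{H3}, $\big\||\bM|^2-|\bM_b|^2\big\|_{C^1(\overline\Omega)}\le C\eps$. By Lemma \ref{monotone} and \eqref{background}, for small $\eps$ we have $\p_r|\bM|^2\le-C^{-1}$ in $\overline\Omega$, $|\bM|>1$ on $r=r_0$, and $|\bM|<1$ on $r=r_1$. So each ray contains exactly one sonic point $r=s(\theta)$, which separates its supersonic and subsonic parts. The implicit function theorem gives $s\in C^1(\T)$ and
\[
s'=-\frac{\p_\theta|\bM|^2}{\p_r|\bM|^2}=O(\eps).
\]
Also $|\bM_b(s)|^2-|\bM_b(r_c)|^2=|\bM_b(s)|^2-|\bM(s,\theta)|^2=O(\eps)$, so $s-r_c=O(\eps)$ by Lemma \ref{monotone}. This proves \eqref{sonic}. Finally, the scalar product of the velocity with the tangent vector $s'{\bf e}_r+s\,{\bf e}_\theta$ is $s'U_1+sU_2=\kappa_2+O(\eps)\neq0$. \qed

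\begin{remark}\label{outward}
The proof uses $\kappa_1\neq0$ but not the sign of $\kappa_1$. For an outward flow, $\kappa_1>0$, it is natural to prescribe $B$ and $A$ on the entrance $r=r_0$. Theorem \ref{main} remains true with this change in \eqref{bc}.

Indeed, evaluate the last two components of $\cB w$ at $r_0$, and replace $-\Lambda r$ by $\Lambda/r$ in \eqref{Q}. For large $\Lambda$, (a) and (F) again give \eqref{Q1}, while (c) and (F) make $Q_b(r_1)$ positive definite on $\{\xi_2=0\}$. By (b), $-Q_b(r_0)$ is positive definite on $\{y=0\}\cap\ker\ell$. So \eqref{Q2} holds with $\ell(\xi)^2+|y|^2$ in place of $\ell(\xi)^2$, and \eqref{Q3} holds with $\xi_2^2$ in place of $\xi_2^2+\xi_3^2+\xi_4^2$. This gives \eqref{basic} for the new $\cB$. The rest of the proof is unchanged, except that $r_0$ replaces $r_1$ in Step 3.
\end{remark}

\end{document}
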